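\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vspan}{span}

\title[Arbitrary words in generic matrices]{Arbitrary words in generic matrices and\\ the shortest identities of $M_n(\F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any $n^2-O(n^{7/4})$ distinct words of a common length are linearly independent on generic $n\times n$ matrices, however long the words are. Any $2n^2$ such words span a subspace of codimension $O(n)$, and codimension $n-1$ does occur. Thus the question of Klep and \v Spenko whether arbitrary $n^2$ words of equal length sweep $M_n(\F)$ has a negative answer, but an asymptotically positive one. We also show that in characteristic $0$ a multilinear polynomial identity of $M_n(\F)$ has at least $(2n)!^{1-o(1)}$ monomials, which matches the Amitsur--Levitzki identity.
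\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be an infinite field and let $S$ be a finite set of words in noncommuting letters $x_1,\dots,x_g$. We call
\[
r_n(S)=\max_{A\in M_n(\F)^g}\dim\vspan\{w(A)\mid w\in S\}
\]
the {\bf generic rank} of $S$. Clearly $r_n(S)\le\min\{|S|,n^2\}$, and the problem is to decide how far from equality this can be.

Spans of words in matrices have been studied mostly in connection with the conjecture of Paz \cite{Paz} on lengths of generating sets; see \cite{Pap,Shi} and the recent preprint \cite{Pre}, which gives a proof of it. For generic matrices, Klep and \v Spenko \cite{KS} constructed $n^2$ words of length $2\lceil\log_g n\rceil$ with generic rank $n^2$. Their theorem underlies the generic quantum Wielandt inequality of Jia and Capel \cite{JC}. The construction needs a product set of short words, and \cite{KS} closes with two problems. Do \emph{arbitrary} $n^2$ words of the same length have generic rank $n^2$? And what is the least number of monomials in a multilinear polynomial identity of $M_n(\F)$?

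For arbitrary words, the known bounds come from the local-global principle for linear dependence \cite{CHSY,BrKl}, and the matrix size they require grows with the degrees. The sparsity bound of Arvind, Mukhopadhyay and Raja \cite{AMR}, applied to the Capelli polynomial, removes the degrees but handles only about $n/\log n$ words. For multilinear identities, the lower bound quoted in \cite{KS} is $2^n$ \cite[Exercise 7.2.3]{Row}. A theorem of Draisma, Kahle and Wiersig \cite{DKW} can be used to raise it to $(n+1)!$ (see Remark \ref{rem}(c)). The standard identity \cite{AL} has $(2n)!$ monomials.

In this paper we solve both problems asymptotically. Every set $S$ of words of equal length satisfies
\[
r_n(S)\ge\min\{|S|,\;n^2-Cn^{7/4}\}
\]
with an absolute constant $C$, and $r_n(S)\ge n^2-Cn$ if $|S|\ge 2n^2$ (Theorem \ref{thm:words}). There are arbitrarily large such sets with $r_n(S)=n^2-n+1$ (Proposition \ref{prop:ex}). In characteristic $0$, the least number of monomials in a multilinear identity is $n^{(2+o(1))n}$ (Theorem \ref{thm:multi}). The exact values in the two problems remain open.

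The theorem on words is proved by passing from size $k$ to size $k+1$ and showing that the new row and the new column add almost $2k$ to the rank. The key tool is a maximal rank lemma for matrix concomitants (Subsection \ref{sec:add}). It treats the row and the column separately. To make their contributions add up, we compare the prefix tree of $S$ with its suffix tree, and delete words when the comparison fails.

Section \ref{sec:main} fixes notation and states the results. Section \ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

\subsection{Notation and preliminaries}
A set of words is {\bf homogeneous} if all its words have the same length. The length of $w$ is $|w|$.

\subsubsection{Generic matrices}
Since $\F$ is infinite, $r_k(S)$ is the rank of the evaluations of the words of $S$ at generic $k\times k$ matrices, taken over the field of rational functions in their entries. So $r_k(S)$ is attained on a nonempty Zariski open set and does not change if $\F$ is extended. It is nondecreasing in $k$, and it is unchanged if we permute the letters or reverse all the words. We put $r_0=0$ and call $\nu_k(S)=|S|-r_k(S)$ the {\bf nullity} of $S$.

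\subsubsection{Locally linearly independent words}
We say that $S$ is {\bf $k$-independent} if $\nu_k(S)=0$. This is $M_k(\F)$-local linear independence in the sense of \cite{CHSY,BrKl}. Let $\mu(S)$ be the least $k$ for which $S$ is $k$-independent. Let $m_k$ be the largest $m$ such that every homogeneous set of at most $m$ words is $k$-independent. As in \cite{KS}, the set $S$ {\bf sweeps} $M_n(\F)$ if $r_n(S)=n^2$.

\subsection{Main result on words}

\begin{theorem}\label{thm:words}
There is an absolute constant $C$ such that the following hold for all $n$ and all homogeneous sets of words $S$.
\begin{enumerate}
\item[(a)] If $|S|\le n^2-Cn^{7/4}$, then $S$ is $n$-independent.
\item[(b)] If $|S|\ge 2n^2$, then $r_n(S)\ge n^2-Cn$.
\end{enumerate}
\end{theorem}

The constant does not depend on the field, the number of letters or the length of the words. The next example shows that the error term in (b) has the right order. It also answers the question in \cite[Remark 3.4(c)]{KS} in the negative.

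\begin{proposition}\label{prop:ex}
The set $S=\{x^iyx^{d-i}\mid 0\le i\le d\}$ has $r_n(S)=\min\{d+1,n^2-n+1\}$. In particular, it does not sweep $M_n(\F)$ for any $d$ if $n\ge2$.
\end{proposition}

\subsubsection{Short quasi-identities}
A {\bf quasi-identity} of $M_n(\F)$ is a sum $\sum_w\lambda_ww$ that vanishes on all tuples of $n\times n$ matrices, where each $\lambda_w$ is a commutative polynomial in the matrix entries \cite{BPS}. We call it homogeneous if the words occurring in it have the same length.

\begin{corollary}\label{cor:quasi}
The least number of words in a nonzero homogeneous quasi-identity of $M_n(\F)$ lies between $n^2-Cn^{7/4}$ and $n^2-n+2$.
\end{corollary}

\subsubsection{Words in random matrices}
One tuple of matrices serves all sets of words at once.

\begin{corollary}\label{cor:random}
Let $\F\in\{\mathbb R,\mathbb C\}$. Almost every $A\in M_n(\F)^g$ has the following property. For every homogeneous $S$ with $|S|\le n^2-Cn^{7/4}$, every function $S\to\F$ is of the form $w\mapsto\tr(B\,w(A))$ for some $B\in M_n(\F)$.
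\end{corollary}

In other words, a matrix product state with generic tensor $A$, bond dimension $n$ and a suitable boundary matrix has any prescribed amplitudes on any $(1-o(1))n^2$ configurations of a chain of any length.

\subsection{Main result on multilinear identities}

\begin{theorem}\label{thm:multi}
If $\operatorname{char}\F=0$, then every nonzero multilinear polynomial identity of $M_n(\F)$ has at least
\[
\frac{(2n)!}{(44\log_2 2n)^{2n}}
\]
monomials. Hence the least number of monomials is $(2n)!^{1-o(1)}$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We may assume that $\F$ is algebraically closed. Replacing the letters by distinct words in $x,y$ of a common length keeps the words of $S$ distinct and cannot increase $r_n$. So for Theorem \ref{thm:words} we consider only words in $x,y$.

For $k\geq1$, let $X,Y$ be generic $k\times k$ matrices and let $\KK=\F(X,Y)$ be the field generated by their entries. The space of {\bf relations} of $S$ is
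\[
K(S)=\Big\{\lambda\in\KK^S\ \Big|\ \sum_w\lambda_w\,w(X,Y)=0\Big\}.
\]
It has dimension $\nu_k(S)$. We shall use a further indeterminate $t$, a generic row vector $u$ and a generic column vector $v$, and we extend scalars without comment.

\subsection{Adding one dimension}\label{sec:add}
A matrix $a\in M_k(\KK(t))$ is a {\bf concomitant} if
\[
a(hXh^{-1},hYh^{-1},t)=h\,a(X,Y,t)\,h^{-1}\qquad(h\in\GL_k(\F)).
\]
A subspace of $M_k(\KK(t))$ is {\bf equivariant} if it is spanned by concomitants. The reduced echelon basis of $K(S)$ is unique, so its entries are invariant under conjugation of $(X,Y)$. Therefore any linear map that sends words to concomitants maps $K(S)$ onto an equivariant subspace.

The following lemma is an elementary use of a known phenomenon: the period of a central simple algebra restricts the degrees of line bundles on its Severi--Brauer variety (see \cite{Art}).

\begin{lemma}\label{lem:max}
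Let $W$ be equivariant and let $V$ be a generic $k\times j$ matrix, where $\gcd(j,k)=1$. Then the map $a\mapsto aV$ on $W$ has rank $\min\{\dim W,jk\}$. The same holds for multiplication from the left by a generic $j\times k$ matrix.
\end{lemma}

\begin{proof}
Suppose the rank is smaller. Then a basis of concomitants contains $a_0,\dots,a_s$ with $s<jk$ such that $a_0V,\dots,a_sV$ form a minimal dependent set. Write the dependence as $\sum f_ia_iV=0$ with coprime polynomials $f_i\in\F[X,Y,t,V]$. The vector $f=(f_i)$ is unique up to a factor in $\F^*$. By Cramer's rule it is proportional to a vector of $s\times s$ minors, so its degree in $V$ is at most $s$.

The substitution $(X,Y,V)\mapsto(hXh^{-1},hYh^{-1},hVh')$ preserves the dependence. So it multiplies $f$ by a rational character of $\GL_k\times\GL_j$, which has the form $\det(h)^p\det(h')^q$. A scalar $h$ and a scalar $h'$ both act by rescaling $V$ only. Hence $f$ is homogeneous in $V$ of degree $kp=jq$. This degree is divisible by $jk$ and is less than $jk$, so it is $0$. Then $\sum f_ia_i=0$, a contradiction. The last statement follows by transposition.
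\end{proof}

Define linear maps on combinations of words by
\[
L(w)=\sum_{w=pys}t^{|p|}\,s(X,Y),\qquad L'(w)=\sum_{w=pys}t^{|s|}\,p(X,Y),
\]
where the sums run over the occurrences of $y$ in $w$. Reversing words and transposing matrices exchanges $L$ and $L'$. For given $S$ and $k$ we write throughout
\[
\gamma=r_{k+1}(S)-r_k(S),\qquad\rho=\dim L(K(S)),\qquad\rho'=\dim L'(K(S)).
\]

\begin{lemma}\label{lem:gain}
{\rm(a)} The map $\lambda\mapsto(uL(\lambda),L'(\lambda)v)$ on $K(S)$ has rank at most $\gamma$.

{\rm(b)} We have $\gamma\ge\min\{k,\rho\}$. If $\rho'\ge jk$ and $\gcd(j,k)=1$, then
\[
\gamma\ge\min\{k,\rho\}+k-k/j.
\]
The same holds with $\rho$ and $\rho'$ exchanged.
\end{lemma}

\begin{proof}
(a) Evaluate $w$ at the matrices of size $k+1$
\[
\begin{pmatrix}t&0\\0&X\end{pmatrix},\qquad\begin{pmatrix}t&\varepsilon u\\ \varepsilon v&Y\end{pmatrix}.
\]
Modulo $\varepsilon^2$, the lower right block is $w(X,Y)$, and the off-diagonal blocks are $\varepsilon uL(w)$ and $\varepsilon L'(w)v$. Divide the latter two by $\varepsilon$ and set $\varepsilon=0$. It follows that $w\mapsto(w(X,Y),uL(w),L'(w)v)$ has rank at most $r_{k+1}(S)$. The first component has rank $r_k(S)$ and kernel $K(S)$.

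(b) By Lemma \ref{lem:max}, the map $\lambda\mapsto uL(\lambda)$ has rank $\min\{k,\rho\}$ on $K(S)$. Its kernel $K_0$ has codimension at most $k$. If $\rho'\ge jk$, then $\lambda\mapsto L'(\lambda)V$ has rank $jk$ on $K(S)$, hence rank at least $jk-k$ on $K_0$. Since $K_0$ does not depend on $V$, all $j$ columns of this map have the same rank on $K_0$. So $\lambda\mapsto L'(\lambda)v$ has rank at least $k-k/j$ on $K_0$. Now apply (a).
\end{proof}

\subsection{Leading terms}
Let $\lambda$ be a relation whose words all begin with $p$. Write
\[
\sum\lambda_ww=pf,\qquad f=c+xf_x+yf_y,
\]
with $c$ a scalar. Then $f(X,Y)=0$, as $p(X,Y)$ is invertible. Hence
\begin{equation}\label{eq:lead}
L(\lambda)=L(p)f(X,Y)+t^{|p|}L(f)=t^{|p|}\big(f_y(X,Y)+O(t)\big).
\end{equation}

A word $\omega$ is a {\bf guide} for $S$ if no word of $S$ is longer than $\omega$ or is a proper prefix of $\omega$. Let $a(w)$ be the length of the longest common prefix of $w$ and $\omega$. Removing this prefix from $w$ leaves the {\bf tail} $s(w)$. The level sets of $a$ in $S$ are called {\bf classes}. We say that $S$ is {\bf graded} if it has a guide for which $a(w)=a(w')$ is equivalent to $|s(w)|=|s(w')|$. In that case the classes are homogeneous and distinct words have distinct tails.

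Homogeneous sets are graded. For a homogeneous $S$ with $|S|\ge2$ we always build $\omega\in S$ letter by letter, following at each step at least half of the remaining words. Then every class has at most $|S|/2$ elements. Working from the right, we obtain in the same way a word $\omega'\in S$ and the length $b(w)$ of the longest common suffix of $w$ and $\omega'$. Each statement about $L$ and $a$ has a mirror image for $L'$ and $b$.

Suppose that $S$ is partitioned into an ordered list of {\bf blocks}. For a block $B$, let $B^{\ge}$ be the union of $B$ and all later blocks, and put
\[
\alpha(B)=\nu_k(B^{\ge})-\nu_k(B^{\ge}\setminus B).
\]
This is the dimension of the projection of $K(B^{\ge})$ to the coordinates in $B$, so $0\le\alpha(B)\le|B|$. We extend $\alpha$ additively to unions of blocks. If $E$ is an {\bf initial} union of blocks, then
\begin{equation}\label{eq:delete}
\nu_k(S\setminus E)=\nu_k(S)-\alpha(E),\qquad r_k(S\setminus E)=r_k(S)-|E|+\alpha(E).
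\end{equation}

\begin{lemma}\label{lem:lead}
Let $S$ be graded.

{\rm(a)} If $\lambda\in K(S)$ is supported on words with $a(w)\ge e$, then
\[
L(\lambda)=\pm t^eY^{-1}\Lambda_e(\lambda)+O(t^{e+1}),\quad\text{where}\quad\Lambda_e(\lambda)=\sum_{a(w)=e}\lambda_w\,s(w)(X,Y).
\]

{\rm(b)} Let $\mathcal B$ be a family of blocks. Suppose there are distinct integers $e_B$, $B\in\mathcal B$, such that $a=e_B$ on $B$ and $a\ge e_B$ on $B^{\ge}$. Then $W=\sum_{B\in\mathcal B}\Lambda_{e_B}(K(B^{\ge}))$ is equivariant and $\rho\ge\dim W$. If moreover the tails of the words in $\bigcup_{B\in\mathcal B}\{w\in B^{\ge}\mid a(w)=e_B\}$ form a $k$-independent set, then $\dim W\ge\sum_{B\in\mathcal B}\alpha(B)$.
\end{lemma}

\begin{proof}
(a) If $e\ge|\omega|$, then $\lambda=0$. Otherwise apply \eqref{eq:lead} to the prefix of $\omega$ of length $e$. Here $c=0$, so $Xf_x(X,Y)=-Yf_y(X,Y)$, and $\Lambda_e(\lambda)$ is one of $Xf_x(X,Y)$ and $Yf_y(X,Y)$.

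(b) Polynomials in $t$ with independent lowest coefficients are independent over $\KK(t)$, so $\rho\ge\dim W$. For the last claim, choose for each $B$ a set of $\alpha(B)$ relations in $K(B^{\ge})$ with independent restrictions to $B$. All their leading terms are then independent.
\end{proof}

The next two lemmas give crude bounds for $\mu$.

\begin{lemma}\label{lem:mu}
{\rm(a)} $\mu(S\cup S')\le\mu(S)+|S'|$. In particular, $\mu(S)\le|S|$.

{\rm(b)} If all words of $S$ are shorter than all words of $S'$, then $\mu(S\cup S')\le\mu(S)+\mu(S')$.
\end{lemma}

\begin{proof}
(a) It suffices to show that $\gamma\ge1$ for every set of positive nullity. This is clear for $k=0$. For $k\ge1$, take a nonzero relation of minimal support, and let $p$ be the longest common prefix of its words. After exchanging the letters if necessary, some but not all of these words begin with $py$. By minimality $f_y(X,Y)\ne0$ in \eqref{eq:lead}. So $\rho\ge1$, and Lemma \ref{lem:gain}(b) applies.

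(b) Let $A$ and $A'$ be tuples at which $S$ and $S'$, respectively, are independent. Choose $|S|$ entries of the first block and $|S'|$ entries of the second that witness this. Evaluate $S\cup S'$ at $A\oplus tA'$ and take the determinant formed by the chosen entries. In its Laplace expansion, the highest power of $t$ occurs only when $S'$ is assigned to the second block, and this term is nonzero.
\end{proof}

\begin{lemma}\label{lem:crude}
We have $\mu(S)\le6\sqrt{|S|}$ if $S$ is homogeneous, and $\mu(S)\le9\sqrt{|S|}$ if $S$ is graded.
\end{lemma}

\begin{proof}
We prove the first statement and then the second, each by induction on $m=|S|$. Let $\kappa$ be $6$ or $9$ accordingly. By Lemma \ref{lem:mu}(a) we may assume $m>\kappa^2$. Put $k=\lfloor\kappa\sqrt m\rfloor-1\ge35$ and $q=\lfloor k/4\rfloor$. Then $\kappa\sqrt m/5\le q<m$, so
\[
\kappa\sqrt{m-q}\le\kappa\sqrt m-\kappa^2/10\le k.
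\]
By induction, deleting any $q$ words from $S$ leaves a $k$-independent set. Thus $\nu_k(S)\le q$.

Use the classes as blocks, ordered by increasing $a$. Let $E$ be the smallest initial union with at least $q$ words, and let $B$ be its last class. Then $\alpha(E)=\nu_k(S)$. The set $s(B)$ is homogeneous, so
\[
\mu(s(B))\le6\sqrt{|B|}\le(k+2)/\sqrt2.
\]
In the homogeneous case this uses induction and $|B|\le m/2$. In the graded case it uses the first statement. Lemma \ref{lem:mu}(a) now gives $\mu(s(E))\le(k+2)/\sqrt2+k/4\le k$. By Lemma \ref{lem:lead}(b), $\rho\ge\nu_k(S)$. Hence $\gamma\ge\nu_k(S)$, and $S$ is $(k+1)$-independent.
\end{proof}

\subsection{Early words}
In this subsection $S$ is homogeneous, its words have length $\ell$, and we assume that
\begin{equation}\label{eq:H}
\mu(S')\le0.9k\quad\text{for every homogeneous set $S'$ with }|S'|\le|S|/2.
\end{equation}
This applies in particular to the tails of any class of $S$. The first lemma will be used when the nullity is small.

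\begin{lemma}\label{lem:small}
Suppose that $\nu_{k+1}(S)\ge1$ and $\gamma<10^{-4}k$. Then there is $S'\subseteq S$ with $\nu_k(S')\ge\nu_{k+1}(S)$ and $r_k(S')\le r_{k+1}(S)-2k$.
\end{lemma}

\begin{proof}
Use the classes as blocks, ordered by increasing $a$. Let $E$ be the largest initial union with $\alpha(E)\le\gamma$. Since $\nu_k(S)=\nu_{k+1}(S)+\gamma>\gamma$, there is a next class $B$.

Assume $|E|<2k$. At most $\gamma$ classes in $E$ have $\alpha>0$. By Lemmas \ref{lem:mu}(b) and \ref{lem:crude}, the Cauchy--Schwarz inequality and \eqref{eq:H}, their tails together with those of $B$ have
\[
\mu\le6\sqrt{2k\gamma}+0.9k\le k.
\]
Lemma \ref{lem:lead}(b) gives $\rho\ge\alpha(E\cup B)>\gamma$, which contradicts Lemma \ref{lem:gain}(b).

So $|E|\ge2k$. The set $S'=S\setminus E$ has $\nu_k(S')\ge\nu_{k+1}(S)$ by \eqref{eq:delete}, and
\[
r_k(S')=|S'|-\nu_k(S')\le|S|-2k-\nu_{k+1}(S)=r_{k+1}(S)-2k.\qedhere
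\]
\end{proof}

We now use both ends of the words. Let $N\ge1$ be an integer with $30\sqrt N\le k/2$ and $|S|>3N+1$. Put $k'=\lfloor k-30\sqrt N\rfloor$. Given integers $p,q\ge0$, define the {\bf depth} of $w$ to be $\min\{a(w)-p,\ b(w)-q\}$. The words of depth $d<0$ fall into three sets:
\[
P_d:\ a-p<b-q,\qquad T_d:\ a-p=b-q,\qquad Q_d:\ a-p>b-q.
\]
Let $P,T,Q$ be their unions over all $d<0$. The words of depth $0$ fall into
\[
B=\{w\mid a(w)=p,\ b(w)\ge q\},\qquad B'=\{w\mid a(w)>p,\ b(w)=q\}.
\]
We order the blocks as
\[
\dots,\ P_{-2},T_{-2},Q_{-2},\ P_{-1},T_{-1},Q_{-1},\ B,\ B',\ \{\text{words of positive depth}\}.
\]
The position of $T_d$ between $P_d$ and $Q_d$ matters. Let $W_P$ be the space that Lemma \ref{lem:lead}(b) attaches to the blocks $P_d$. Let $W_Q$ be the space that its mirror image attaches to the blocks $Q_d$.

Call $(p,q)$ {\bf admissible} if $|P|,|T|,|Q|\le N$. The pair $(0,0)$ is admissible. Every admissible pair has $p,q<\ell$, since otherwise all words but one would have negative depth.

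\begin{lemma}\label{lem:early}
Let $(p,q)$ be admissible and put $M=\max\{|P|,|Q|,k'\}$.
\begin{enumerate}
\item[(a)] $\gamma\ge\min\{k,\dim W_P\}+\min\{k,\dim W_Q\}$.
\item[(b)] $\alpha(T)\le\rho$, $\alpha(B)\le\rho$ and $\alpha(B')\le\rho'$.
\item[(c)] $\dim W_P\ge k'\alpha(P)/M$ and $\dim W_Q\ge k'\alpha(Q)/M$.
\item[(d)] If $(p+1,q)$ is not admissible, then $|P|+|T|+|B|>N$. If $(p,q+1)$ is not admissible, then $|Q|+|T|+|B|+|B'|>N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda$ be a relation supported on words of depth at least $d$. By Lemma \ref{lem:lead}(a), the pair
\[
\big(t^{-p-d}\,uL(\lambda),\ t^{-q-d}\,L'(\lambda)v\big)
\]
is polynomial in $t$. Consider its value at $t=0$. For $\lambda\in K(P_d^{\ge})$, the first component is $\pm uY^{-1}\Lambda_{p+d}(\lambda)$. By Lemma \ref{lem:max} with $j=1$, these vectors span a space of dimension $\min\{k,\dim W_P\}$ as $d$ and $\lambda$ vary. For $\lambda\in K(Q_d^{\ge})$, the first component is $0$, because $a>p+d$ on $Q_d^{\ge}$. The second components of these pairs span a space of dimension $\min\{k,\dim W_Q\}$. The ranks of this block triangular system add. The powers of $t$ only rescale rows and columns, so (a) follows from Lemma \ref{lem:gain}(a).

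(b) We first show that
\begin{equation}\label{eq:tied}
\mu(s(T'))\le9\sqrt N+1\qquad\text{for all }T'\subseteq T.
\end{equation}
Let $w,w'\in T$ be distinct with $a(w)\le a(w')$. Then $b(w)\le b(w')$, so the two words share their first $a(w)$ and their last $b(w)$ letters. Hence $a(w)+b(w)<\ell$. So at most one word of $T$ has $a+b\ge\ell$, and we set it aside. For every other $w\in T$, the tail $s(w)$ is not a suffix of $\omega'$. Its longest common suffix with $\omega'$ has length $b(w)$, and removing this suffix leaves a word of length $\ell-2b(w)-p+q$. Thus these tails, read backwards, form a graded set. Lemmas \ref{lem:crude} and \ref{lem:mu}(a) give \eqref{eq:tied}.

The words of $T_d^{\ge}$ with $a=p+d$ are those of $T_d$. So $\alpha(T)\le\rho$ by \eqref{eq:tied} and Lemma \ref{lem:lead}(b). The bounds for $B$ and $B'$ follow from the same lemma, its mirror image and \eqref{eq:H}.

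(c) The words of $P_d^{\ge}$ with $a=p+d$ are those of $P_d\cup T_d$. If $|P|\le k'$, then $s(P\cup T)$ is $k$-independent by \eqref{eq:tied} and Lemma \ref{lem:mu}(a). Hence $\dim W_P\ge\alpha(P)$.

If $|P|>k'$, list the nonempty $P_d$ by decreasing $\alpha(P_d)/|P_d|$. Select them from this list until their total size first reaches $k'$, and let $P_e$ be the last one selected. The selected blocks have total $\alpha$ at least $k'\alpha(P)/|P|$. Split $s(T\cup P_e)$ into the parts of depth less than, equal to and greater than $e$. The middle part is homogeneous, so Lemma \ref{lem:mu}(b) gives
\[
\mu(s(T\cup P_e))\le2(9\sqrt N+1)+6\sqrt{2N}\le30\sqrt N.
\]
The other selected blocks contain fewer than $k'$ words. By Lemma \ref{lem:mu}(a), the tails of $T$ and of all selected blocks are $k$-independent. Now apply Lemma \ref{lem:lead}(b). The argument for $Q$ is the mirror image, except that $T$ is not needed.

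(d) When $p$ increases by one, the new set $P$ is $P\cup T\cup B$, and the new sets $T$ and $Q$ lie in the old $Q$. When $q$ increases by one, the new set $Q$ lies in $Q\cup T\cup B\cup B'$, and the new sets $T$ and $P$ lie in the old $P$.
\end{proof}

The consequence we need is that if $\gamma$ is well below $2k$, then some large set of words can be deleted at a proportionally small cost in nullity.

\begin{lemma}\label{lem:delete}
There is an absolute constant $C_1$ with the following property. Let $n$ be large, $n^{7/8}\le k\le n$, $N=\lfloor n^{3/2}\rfloor$ and $|S|>3N+1$. Then there is $E\subseteq S$ such that $\alpha=\nu_k(S)-\nu_k(S\setminus E)$ satisfies
\[
|E|\ge N,\qquad\alpha\le4N,\qquad2k\alpha\le(\gamma+C_1n^{3/4})\,|E|.
\]
\end{lemma}

\begin{proof}
If $\gamma\ge2k-n^{3/4}$, any $N$ words will do. So assume $\gamma<2k-n^{3/4}$. Since $k$ has at most four prime factors that are at least $n^{1/4}$, there is a prime $j\in[n^{1/4},2n^{1/4}]$ not dividing $k$. Note that $k/j\le n^{3/4}$, $k'\le N/2$ and $k/k'=1+O(n^{3/4}/k)$. By Lemma \ref{lem:gain}(b), and after reversing the words if necessary, we are in one of two cases.

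\emph{Case 1: $\rho,\rho'<jk$.} Take an admissible pair $(p,q)$ with $p+q$ maximal, and put $E=P\cup T\cup Q\cup B\cup B'$. By Lemma \ref{lem:early}(d),
\[
|E|>N+\max\{|P|,|Q|\},
\]
so $|E|\ge2M$. The lower bounds in Lemma \ref{lem:early}(c) are at most $k$. Hence parts (a)--(c) of that lemma give $\alpha\le\gamma M/k'+3jk$. Therefore
\[
\frac{2k\alpha}{|E|}\le\frac{\gamma k}{k'}+\frac{6jk^2}{N}=\gamma+O(n^{3/4}).
\]
Also $\alpha\le|P|+|Q|+3jk\le4N$.

\emph{Case 2: $\rho<k$ and $\rho'\ge jk$.} Take $q=0$, so that $T=Q=\emptyset$, and take $p$ maximal with $(p,0)$ admissible. Put $E=P\cup B$. Then $|E|>N\ge M$. Since $\rho\ge\dim W_P$, Lemma \ref{lem:early} gives $\alpha\le\rho M/k'+\rho$. Using $\rho<k$ and Lemma \ref{lem:gain}(b), we get
\[
\frac{2k\alpha}{|E|}\le2\rho+O(n^{3/4})\le\rho+k+O(n^{3/4})\le\gamma+O(n^{3/4}).
\]
Also $\alpha\le N+k\le4N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:words}}

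\begin{proof}[Proof of part {\rm(a)}]
We show that if $c_0\ge1/36$ and $m_n\ge c_0n^2-O(n^{7/4})$, then the same bound holds with $c=\min\{1,3c_0/2\}$ in place of $c_0$. Lemma \ref{lem:crude} gives the bound for $c_0=1/36$, so nine applications finish the proof.

Fix a large $n$. Put $I=n^{7/4}$, $k_0=\lceil60n^{7/8}\rceil$ and $D=2\cdot10^4$. Let $\sigma$ be the continuous function that equals $D$ on $[0,I]$, is linear on $[I,2I]$ and vanishes on $[2I,\infty)$. Then $\psi(z)=\int_0^z\sigma$ is concave and nondecreasing, and $0\le\psi\le2DI$. Define
\[
\Gamma_k=\min\{r_k(S)-\psi(\nu_k(S))\mid S\text{ homogeneous},\ \nu_k(S)\ge1\}.
\]
We claim that, with $C_2=(1+D)C_1+8D+1$,
\begin{equation}\label{eq:rec}
\Gamma_{k+1}\ge\min\big\{\Gamma_k+2k-C_2n^{3/4},\ c(k+1)^2-2DI\big\}\qquad(k_0\le k<n).
\end{equation}
Since $\Gamma_{k_0}\ge-2DI$, the claim gives by induction
\[
\Gamma_k\ge c(k^2-k_0^2)-2DI-(C_2n^{3/4}+1)(k-k_0).
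\]
Thus $\Gamma_n\ge cn^2-O(n^{7/4})$. A homogeneous set that is not $n$-independent has $|S|>r_n(S)\ge\Gamma_n$, which is what we want.

To prove \eqref{eq:rec}, let $S$ attain $\Gamma_{k+1}$. As $\psi$ is constant on $[2I,\infty)$, we may delete words so that $\nu_{k+1}(S)\le2I+1$. We may also assume $r_{k+1}(S)<c(k+1)^2$, since otherwise \eqref{eq:rec} holds. Then $|S|\le1.05ck^2$. By hypothesis,
\[
m_{\lfloor0.9k\rfloor}\ge(0.81-o(1))c_0k^2\ge(0.54-o(1))ck^2\ge|S|/2,
\]
so \eqref{eq:H} holds. Put $\nu=\nu_k(S)=\nu_{k+1}(S)+\gamma$. The concavity of $\psi$ gives
\begin{equation}\label{eq:self}
\Gamma_k\le r_k(S)-\psi(\nu)\le\Gamma_{k+1}-\gamma\,(1+\sigma(\nu)).
\end{equation}
So we may assume that
\begin{equation}\label{eq:slow}
\gamma\,(1+\sigma(\nu))<2k-C_2n^{3/4}.
\end{equation}

If $\nu\le I$, then $\sigma(\nu)=D$, and \eqref{eq:slow} implies $\gamma<10^{-4}k$. The set $S'$ of Lemma \ref{lem:small} then shows that $\Gamma_k\le\Gamma_{k+1}-2k$.

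If $\nu>I$, take $N$, $E$ and $\alpha$ as in Lemma \ref{lem:delete}. The set $S\setminus E$ has nullity $\nu-\alpha\ge1$ and rank $r_k(S)-|E|+\alpha$. Since $\sigma$ has Lipschitz constant $D/I$ and $\alpha\le4N$,
\[
\psi(\nu)-\psi(\nu-\alpha)\le\alpha\,\sigma(\nu)+4Dn^{-1/4}|E|.
\]
Together with \eqref{eq:self} this yields
\[
\Gamma_k\le\Gamma_{k+1}-|E|+\alpha\,(1+\sigma(\nu))+4Dn^{-1/4}|E|.
\]
By Lemma \ref{lem:delete} and \eqref{eq:slow},
\[
\alpha\,(1+\sigma(\nu))\le\frac{|E|}{2k}\big(2k-(8D+1)n^{3/4}\big).
\]
Since $n^{-1/4}\le n^{3/4}/k$, we conclude that
\[
\Gamma_k\le\Gamma_{k+1}-\frac{|E|\,n^{3/4}}{2k}\le\Gamma_{k+1}-2k.
\]
This proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
It suffices to show that $\gamma\ge2k-10^{10}$ for all $k<n$ that exceed some absolute constant. For a given $k$, we may replace $S$ by a subset of $\lfloor1.05k^2\rfloor$ words with the same $r_k$. Then \eqref{eq:H} holds by part (a). Put $N=\lfloor10^{-4}k^2\rfloor$, and choose a prime $j\nmid k$ with $10^{-10}k\le j\le2\cdot10^{-10}k$.

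By part (a), $\delta=k^2-m_k=o(N)$. Deleting at most $5N$ words from $S$ lowers $r_k$ by at most $\delta$. So by \eqref{eq:delete},
\begin{equation}\label{eq:dense}
|E|-\alpha(E)\le\delta\quad\text{for every initial union $E$ with }|E|\le5N.
\end{equation}
The same bound holds for any union of blocks inside such an $E$.

\emph{Claim.} If $\rho<jk$, and $(p,q)$ is admissible while $(p+1,q)$ is not, then $\dim W_P\ge k$.

By \eqref{eq:dense} we have $\alpha(T)\ge|T|-\delta$ and $\alpha(B)\ge\min\{|B|,N\}-\delta$. For the latter, split off $N$ words of $B$ as a separate block if $|B|>N$. Lemma \ref{lem:early}(b) then gives $|T|,|B|\le10^{-5}N$. Hence $|P|\ge N/2$ by Lemma \ref{lem:early}(d), and
\[
\alpha(P)\ge|P|-\delta\ge(1-10^{-4})(|P|+|T|).
\]
Put $n_d=|P_d|+|T_d|$, and call $d$ good if $\alpha(P_d)>0.999\,n_d$. The good depths carry at least nine tenths of $\sum n_d$.

If $d$ is good and $n_d\le1000$, then $\alpha(P_d)=n_d$, so $W_P$ contains the evaluations of all tails of $P_d$. If there are at least $k$ such tails in total, then $\dim W_P\ge k$ by Lemma \ref{lem:mu}(a). Otherwise the good depths with $n_d>1000$ carry at least $2k$ words. Among them choose either one depth with $n_d\ge2k$, or several with $2k\le\sum n_d\le4k$. By Lemmas \ref{lem:mu}(b) and \ref{lem:crude}, the corresponding tails have $\mu\le6\sqrt{2N}\le k$ in the first case, and $\mu\le\sum6\sqrt{n_d}\le24k/\sqrt{1000}\le k$ in the second. Lemma \ref{lem:lead}(b) gives $\dim W_P\ge0.999\cdot2k$. This proves the claim.

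Applying the claim with $q=0$ shows that $\rho\ge k$ in all cases. By symmetry $\rho'\ge k$. If one of $\rho,\rho'$ is at least $jk$, then $\gamma\ge2k-k/j\ge2k-10^{10}$ by Lemma \ref{lem:gain}(b).

Otherwise take an admissible pair with $p+q$ maximal. The claim gives $\dim W_P\ge k$. As in its proof, $|T|,|B|,|B'|\le10^{-5}N$, so $|Q|\ge N/2$ and $\alpha(Q)\ge|Q|-\delta$. The mirror image of the rest of that proof, with $n_d=|Q_d|$, gives $\dim W_Q\ge k$. Now $\gamma\ge2k$ by Lemma \ref{lem:early}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
We may take $X=\operatorname{diag}(\xi_1,\dots,\xi_n)$. The $(a,b)$ entry of $X^iYX^{d-i}$ is $Y_{ab}\,\xi_b^d\,(\xi_a/\xi_b)^i$. The ratios $\xi_a/\xi_b$ take exactly $n^2-n+1$ distinct values. So the rank is that of a Vandermonde matrix with $d+1$ rows and $n^2-n+1$ distinct nodes.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:quasi} and \ref{cor:random}]
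Clearing denominators shows that $S$ supports a nonzero quasi-identity if and only if $\nu_n(S)>0$. So the first corollary follows from Theorem \ref{thm:words}(a) and Proposition \ref{prop:ex}. In the second, each of the countably many sets $S$ is linearly independent at all $A$ outside a proper algebraic subset, and the trace form is nondegenerate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:multi}}
The proof combines the description of trace identities by the symmetric group \cite{Pro} with the uncertainty principle for finite groups \cite{Mes}.

\begin{proof}
Let $f\ne0$ be a multilinear identity of $M_n(\F)$ with $m$ monomials. We may assume $m\le(2n)!$.

We first lower the degree. If a set of monomials of $f$ has at least two elements, then some two letters occur in both orders within it. Keep the monomials with the less frequent order, and repeat. After at most $\log_2m$ steps a single monomial is left, and it is singled out by the relative order of at most $2\log_2m$ letters. Set all other letters equal to $1$. The result is a nonzero multilinear identity with at most $m$ monomials. So we may assume that
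\[
f=\sum_\pi c_\pi x_{\pi(1)}\cdots x_{\pi(d)},\qquad D:=d+1\le2\log_2(2n)!+1\le4n\log_22n.
\]

Regard $S_D$ as the group of permutations of $\{0,1,\dots,d\}$, and let
\[
z=\sum_\pi c_\pi\,\big(0\ \pi(1)\ \dots\ \pi(d)\big)\in\F[S_D].
\]
The identity $\tr(x_0f)=0$ says that $z$ acts as zero on $(\F^n)^{\otimes D}$. By Schur--Weyl duality, $z$ vanishes in every irreducible representation whose diagram has at most $n$ rows. All $D$-cycles have the same sign, so twisting by the sign character sends $z$ to $\pm z$. Hence $z$ also vanishes in those with at most $n$ columns. Thus $z$ lies in the ideal $J$ formed by the blocks whose diagrams have more than $n$ rows and more than $n$ columns.

By Schensted's theorem \cite{Sch}, $\dim J$ is the number of permutations in $S_D$ having both an increasing and a decreasing subsequence of length $n+1$. Two such subsequences share at most one term, so there are disjoint ones of lengths $n+1$ and $n$. Therefore $D\ge2n+1$ and
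\[
\frac{\dim J}{D!}\le\binom D{n+1}\binom{D-n-1}{n}\frac1{(n+1)!\,n!}\le\frac{D^{2n+1}}{n!^4}.
\]
On the other hand, choose a basis of $\F[S_D]z\subseteq J$ consisting of left translates of $z$. Their supports cover $S_D$, so $m\dim J\ge D!$. Using $n!^2\ge(2n)!/4^n$, $n!\ge(n/e)^n$ and $4n\log_22n\le2^{2n}$, we obtain
\[
m\ge\frac{n!^4}{(4n\log_22n)^{2n+1}}\ge\frac{(2n)!}{(16e\log_22n)^{2n}},
\]
and $16e<44$. The standard identity \cite{AL} gives the upper bound $(2n)!$.
\end{proof}

\begin{remark}\label{rem}
(a) Theorem \ref{thm:words} needs the words to have equal length. By Lemma \ref{lem:mu}(a), any $n$ words of arbitrary lengths are $n$-independent, but $1,x,\dots,x^n$ are not.

(b) The theorem also needs words rather than homogeneous polynomials. The computation in Proposition \ref{prop:ex} shows that the polynomials $x^iyx^{d-i}+x^{d-i}yx^i$ span a space of dimension at most $\binom n2+1$ on $M_n(\F)$. For them the new row and the new column carry the same information. The possibility of deleting individual words is what overcomes this in our proof. We do not know whether $m_n=n^2-n+1$ for all $n$.

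(c) By \cite[Theorem 3.1]{DKW}, a nonzero commutative polynomial that vanishes on all matrices of rank at most $n$ has at least $(n+1)!$ terms. Substituting $x_i=v_iu_i$ (column times row) in $\tr(x_0f)$ gives such a polynomial in the entries of $(u_iv_j)$, with as many terms as $f$. So $(n+1)!$ is a lower bound for multilinear identities in every characteristic. Theorem \ref{thm:multi} doubles the exponent in characteristic $0$. The value $(2n)!$ is not always exact, since the identity
\[
\big[[x_1,x_2][x_3,x_4]+[x_3,x_4][x_1,x_2],\,x_5\big]
\]
of $M_2(\F)$ has $16$ monomials. We do not know whether $(2n)!$ is the minimum for $n\ge3$.
\end{remark}

\end{document}
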